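# Hurwitz numbers of rational functions in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic two, every critical point of a general rational function is wildly ramified, and the branching data consist of the critical values together with an Artin–Schreier constant at each of them. We determine the number of rational functions with given general branching data, in every degree and for arbitrary odd orders of the zeroes and poles. The answer is a sum over four-valent trees, and it satisfies a cut-and-join equation of degree four. We also count tame functions with triple critical points.

## 1. Introduction

In [Hu] A. Hurwitz asked how many covers of the projective line have given simple branch points, and he found the answer for rational functions. The corresponding number for polynomials is the degree of the Lyashko–Looijenga map [Lo]. If the orders of the zeroes and poles are prescribed as well, the numbers are governed by the cut-and-join equation of Goulden and Jackson [GJ], or equivalently by the graph sums of Cavalieri, Johnson and Markwig [CJM].

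These answers remain valid when the characteristic exceeds the degree (see [Fu] for simple covers), but not in general otherwise. The results known to us in smaller characteristic are partial. Osserman [Os] gave existence criteria for tame covers of genus zero with one ramification point over each branch point. Bouw and Osserman [BO] counted such covers with four branch points when the degree equals the characteristic. Das [Da] counted differentials with prescribed residues and a single zero when the total pole order does not exceed the characteristic. For wild covers of degree equal to the characteristic, Hippold [Hi] constructed compactified Hurwitz spaces.

Characteristic two is exceptional, because even the general cover is wild. Its branch points are half as many as over $\mathbb C$, and each carries a constant describing a local quadratic extension; see [CJLLV, Sec. 5]. Hurwitz's question therefore asks for the number of covers with given branch points *and* given constants. We answer it for rational functions of all degrees. To our knowledge, no such formula was known, even for polynomials. Covers of positive genus are not treated here.

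As in the tropical count [CJM], we work over a valued field and give the critical values distinct absolute values. The difficulty is that a function $f$ could have inseparable reduction on part of the tree spanned by its zeroes and poles. We detect this by the norm of $df/f$, a variant of the different function of Cohen, Temkin and Trushin [CTT], and exclude it by expanding the Schwarzian derivative in partial fractions. An analogue of the Schwarzian in characteristic two was used earlier by Sugiyama and Yasuda [SY] to construct tame functions; the analogy is explained in [KLW].

## 2. Enumeration of rational functions with prescribed wild branching

### 2.1. Critical points and the branch map

Let $k$ be an algebraically closed field of characteristic two. A *type* is a tuple $e=(e_1,\dots,e_n)$ of odd integers with sum zero. We write $n=2m+2$ and assume $m\ge1$. A *function of type $e$* is a rational function $f$ on $\mathbb P^1$, with distinct numbered points $a_1,\dots,a_n$, such that
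$$\operatorname{div}f=e_1a_1+\dots+e_na_n .$$
Functions are considered up to automorphisms of the source. They form a variety of dimension $n-2=2m$.

The derivative of a rational function is a square. Hence the form $\omega=df/f$ has divisor
$$\operatorname{div}\omega=2(q_1+\dots+q_m)-(a_1+\dots+a_n).$$
We call the $q_i$ the *critical points*, and consider only functions for which they are distinct. In a local coordinate $s$ at $q_i$,
$$f=t_i\,(1+\alpha_is^2+\beta_is^3+\dots),\qquad \beta_i\ne0. \tag{1}$$
A substitution $s\mapsto cs+c's^2+\dots$ multiplies $\alpha_i$ by $c^2$ and $\beta_i$ by $c^3$. Thus
$$\kappa_i=\alpha_i^3/\beta_i^2$$
is an invariant of the critical point. If $\kappa_i=0$, then $q_i$ is a tame *triple point*. Otherwise it is a wild point of index two, and $\kappa_i$ has the following standard meaning.

**Proposition 2.1.** *If $\kappa_i\ne0$, the extension $k((s))$ of $k((f-t_i))$ is generated by a root of*
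$$y^2+y=\frac{\kappa_it_i}{f-t_i}.$$
*Different values of $\kappa_i$ give non-isomorphic extensions.*

Indeed, by (1) the conjugate $s'$ of $s$ satisfies $s+s'=(\beta_i/\alpha_i)s^2+\dots$. The element $y=s/(s+s')$ has conjugate $y+1$, and $y^2+y=ss'/(s+s')^2$ has the stated polar part. The regular part is removed by adding a power series to $y$. The last assertion holds because a series of the form $g^2+g$ cannot have a simple pole.

Prescribing all the pairs $(t_i,\kappa_i)$ thus amounts to prescribing the curve $y^2+y=\sum\kappa_it_i/(T-t_i)$, which is Berlekamp's discriminant [Be] of the cover. The *branch map*
$$\Lambda:(f;q_1,\dots,q_m)\longmapsto(t_1,\kappa_1,\dots,t_m,\kappa_m)$$
is a morphism between varieties of dimension $2m$. Our problem is to *find the number $h(e)$ of points in its general fibre*. We also determine the number $h^\circ(e)$ of points in the fibre over $(t_1,0,\dots,t_m,0)$ for general $t_i$.

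Two types are of particular interest. The number
$$N_d=h(1^d,(-1)^d)/(d!)^2$$
counts rational functions of degree $d$ with $d-1$ prescribed general pairs $(t_i,\kappa_i)$, each function having weight $1/|\mathrm{Aut}|$. For odd $d$, the number
$$P_d=h(1^d,-d)/(d-1)!$$
counts polynomials $z^d+c_2z^{d-2}+\dots+c_d$ with $(d-1)/2$ prescribed general pairs. Their classical counterparts are as follows.

**Theorem 2.2** ([Hu], [Lo]). *Over $\mathbb C$, the numbers of rational functions and of polynomials of the above form with prescribed distinct simple critical values are*
$$N_d^{\mathbb C}=\frac{(2d-2)!}{d!}\,d^{d-3},\qquad P_d^{\mathbb C}=d^{d-2}.$$

### 2.2. The numbers in small degrees

Theorem 3.1 below expresses $h(e)$ as a sum over four-valent trees with leaves marked by the $e_j$. Take $e=(1,1,1,-1,-1,-1)$. A tree has two inner vertices and divides the leaves into two triples.

The division $(1,1,1\mid-1,-1,-1)$ has an edge of weight $3$ and two vertices of weight $6$. Each of the other nine divisions has an edge of weight $1$ and two vertices of weight $2$. Hence
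$$N_3=\frac{3\cdot6^2+9\cdot2^2}{(3!)^2}=4 .$$
Further values, obtained from the recursions of Sec. 3.2, are given in the tables.

| $d$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $N_d$ | 1/2 | 4 | 40 | 592 | 13824 |
| $N_d^{\mathbb C}$ | 1/2 | 4 | 120 | 8400 | 1088640 |

| $d$ | 3 | 5 | 7 | 9 | 11 |
|---|---|---|---|---|---|
| $P_d$ | 3 | 15 | 441 | 7857 | 438075 |
| $P_d^{\mathbb C}$ | 3 | 125 | 16807 | 4782969 | 2357947691 |

**Remark 2.3.** The value $P_5=15$ can be checked directly. For $z^5+az^3+bz^2+cz+c'$, put $y_i=(aq_i+b)^2$. The conditions become
$$y_i^3=(\kappa_it_i)^2a^4,\qquad y_1+y_2=a^3,\qquad ab=t_1+t_2,\qquad a\neq0 .$$
There are three choices for $y_2/y_1$ and then five for $a$. These determine the remaining coefficients.

## 3. General formulas

### 3.1. Ordered trees and their weights

Consider a tree with leaves numbered $1,\dots,n$ and inner vertices $v_1,\dots,v_m$, all of valence four. The *flow* at an inner vertex along an adjacent edge is the sum of the $e_j$ over the leaves reached through that edge. Every such branch has an odd number of leaves, so all flows are odd. The *weight* $w(E)$ of an inner edge $E$ is the absolute value of the flow along it.

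The tree is *ordered* if, whenever $v_i$ and $v_j$ are adjacent and $i<j$, the flow at $v_j$ towards $v_i$ is positive. Trees are taken up to isomorphisms preserving both numberings.

The four flows at a vertex add up to zero. Hence either all four are congruent modulo $4$, or two are congruent to $1$ and two to $3$. Put
$$
(W(v),W^\circ(v))=\begin{cases}(6,2)&\text{if the four flows at $v$ are congruent modulo }4,\\ (2,0)&\text{otherwise.}\end{cases}
$$

### 3.2. The formulas

**Theorem 3.1.** *For every type $e$,*
$$h(e)=\sum_\Gamma\prod_Ew(E)\prod_vW(v),\qquad h^\circ(e)=\sum_\Gamma\prod_Ew(E)\prod_vW^\circ(v).$$
*The sums run over ordered trees, and the products over their inner edges and inner vertices.*

To obtain a recursion, introduce variables $p_w$ for all odd $w\in\mathbb Z$. For $m=0$ set $h(w,-w)=1/|w|$, and put
$$F=\sum_{m\ge0}\frac{b^m}{m!\,(2m+2)!}\sum_e h(e)\,p_{e_1}\cdots p_{e_{2m+2}} .$$
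Let $U_w=w\,\partial F/\partial p_{-w}$ for $w>0$ and $U_w=p_w$ for $w<0$, and set
$$A=\sum_{w\equiv1\ (4)}U_wx^w,\qquad B=\sum_{w\equiv3\ (4)}U_wx^w .$$

Delete the last vertex $v_m$ of an ordered tree. A branch with negative flow is a single leaf. A branch with flow $w>0$ becomes an ordered tree when the cut edge is regarded as a leaf marked $-w$; a single leaf corresponds to the term $m=0$. Thus $U_w$ enumerates the branches with flow $w$, including the weight of the cut edge. The four branches are unordered, so $\partial F/\partial b$ is the constant term in $x$ of $(6A^4+2\cdot6A^2B^2+6B^4)/24$. This gives

**Corollary 3.2.** *The series $F$ is determined by its value at $b=0$ and the equation*
$$\frac{\partial F}{\partial b}=\frac14\,[x^0]\,(A^2+B^2)^2 .$$
*For the numbers $h^\circ$, the right-hand side is replaced by $\frac1{12}[x^0](A^4+B^4)$.*

For polynomials the equation can be integrated. Differentiate it with respect to $p_{-d}$, and then set $b=p_1=1$ and all other $p_w=0$. Now $u=A+B=\sum u_dx^d$ has coefficients $u_1=1$ and $u_d=P_d/\left(\frac{d-1}2\right)!$, and
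$$(d-1)\,u_d=2d\,[x^d]\,(A+B)(A^2+B^2). \tag{2}$$
Put $\tilde u=A-B$, $R=u^2+\tilde u^2$ and $\theta=x\,d/dx$. Separating the exponents in (2) modulo $4$, we get
$$(1-R)\,\theta\log u=1+\theta R,\qquad(1+R)\,\theta\log\tilde u=1-\theta R .$$
Take $\tau=\log(u/\tilde u)=6x^2+\dots$ as the independent variable, and note that $u\tilde u=R/(2\cosh\tau)$. The difference and the sum of the two equations give
$$3R'=1+R\tanh\tau,\qquad(\log x^2)'=(1-R^2-2R')/R .$$

**Corollary 3.3.** *The generating series $u(x)$ for polynomials of odd degree has the parametrization*
$$u^2=\frac R{1+e^{-2\tau}},\qquad x^2=\frac\tau6\exp\int_0^\tau\Big(\frac{1-R(\sigma)^2-2R'(\sigma)}{R(\sigma)}-\frac1\sigma\Big)d\sigma,$$
*where*
$$R(\tau)=\frac13(\cosh\tau)^{1/3}\int_0^\tau(\cosh\sigma)^{-1/3}d\sigma .$$

In particular, $u$ converges near zero, while (2) gives $u_d\ge u_{d-2}$. Hence $P_d=d^{d/2}e^{O(d)}$. Up to an exponential factor, this is the square root of the complex number.

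We next ask when the numbers are nonzero. Every four-valent tree can be ordered, since an oriented tree has no cycles. So $h(e)>0$ always.

A tree contributes to $h^\circ(e)$ exactly when each inner vertex is *white* (all flows $\equiv1$) or *black* (all flows $\equiv3$). Adjacent inner vertices then have different colours. Let $r_+$ and $r_-$ be the numbers of white and black vertices, and let $n_\pm$ be the number of $e_j\equiv\pm1\pmod4$. Counting edges gives
$$n_\pm=4r_\pm-(m-1).$$
These equations have integer solutions exactly when $(n_+-n_-)/4\equiv m\pmod2$.

Conversely, such solutions satisfy $r_++r_-=m$ and $0\le r_\mp\le3r_\pm+1$. Suppose that $1\le r_+\le r_-$; the opposite case is symmetric, and $r_\pm=0$ forces $m=1$. Take an alternating path with $r_+$ white and $r_+-1$ black vertices. Attach the other black vertices at the $2r_++2$ free places of the white ones. Fill the remaining places with leaves of the appropriate residues. Induction from the ends of the tree shows that all flows have the required residues.

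Finally, $\sum e_j=0$ shows that $(n_+-n_-)/4$ has the parity of the number of $e_j\equiv\pm3\pmod8$. We obtain

**Corollary 3.4.** *Every type is realized with general wild branching data. It is realized with triple points over general critical values if and only if*
$$m+\#\{j: e_j\equiv\pm3\ (\mathrm{mod}\ 8)\}$$
*is even.*

## 4. Proofs

### 4.1. Passage to a valued field

Let $k_1$ be an algebraic closure of $k(\kappa_1,\dots,\kappa_m)$, where the $\kappa_i$ are indeterminates. Let $K$ be the field of Hahn series over $k_1$ with real exponents. It is complete and algebraically closed, with valuation ring $\mathcal O$ and residue field $k_1$. Choose monomials $t_i\in K$ with $\mathbb Q$-linearly independent exponents and
$$|t_1|<|t_2|<\dots<|t_m| .$$

The $t_i$ and $\kappa_i$ are algebraically independent over $k$. Therefore $h(e)$ is the number of functions over $K$ with these branching data. We call this the *wild case*; note that $|\kappa_i|=1$. Replacing all $\kappa_i$ by $0$ gives $h^\circ(e)$, the *tame case*.

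We use the tree of type 2 points of the Berkovich line over $K$ [BR]. A point $v$ of this tree is a coordinate $z$ on $\mathbb P^1_K$ up to $\mathrm{PGL}_2(\mathcal O)$. The distance between the classes of $z$ and $z/c$ is $\big|\log|c|\big|$. The directions at $v$ correspond to the residue classes $\xi\in\mathbb P^1(k_1)$ of $z$.

For a nonzero $r$-differential $\eta=\varphi(z)\,dz^r$, let $\|\eta\|_v$ be the Gauss norm of $\varphi$. Let $\bar\eta$ be the reduction of $\eta/c$, where $|c|=\|\eta\|_v$. It is defined up to a constant factor, and equalities between reductions are understood in this sense. Decomposition into linear factors gives two facts.

**(a)** The order of $\bar\eta$ at $\xi$ is the sum of the orders of $\eta$ at the points of the class $\xi$.

**(b)** The function $\log\|\eta\|_v$ is continuous and piecewise linear, with slope $-r-\operatorname{ord}_\xi\bar\eta$ in the direction $\xi$.

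Define the Hasse derivatives by $\varphi(z+s)=\sum D_r\varphi(z)s^r$. They preserve the valuation ring of the Gauss norm and commute with its reduction map. Hence:

**(c)** $\|D_r\varphi\|_v\le\|\varphi\|_v$. Equality holds exactly when $D_r\bar\varphi\ne0$, and then $D_r\bar\varphi$ is the reduction of $D_r\varphi$.

Let $f$ have the chosen branching data, and let $\Gamma_f$ be the subtree spanned by $a_1,\dots,a_n$. A direction at $v\in\Gamma_f$ runs along $\Gamma_f$ exactly when its class contains some $a_j$.

Let $v_i$ be the retraction of $q_i$ to $\Gamma_f$, that is, the unique point of $\Gamma_f$ at which the class of $q_i$ contains no $a_j$. Since $f$ has no zero or pole in this class, $\|f\|_{v_i}=|t_i|$. In particular, *the points $v_i$ are distinct*.

Theorem 3.1 follows from two statements.

**Proposition 4.1.** *The tree $\Gamma_f$ is an ordered tree with inner vertices $v_1,\dots,v_m$.*

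**Proposition 4.2.** *Each ordered tree arises from exactly $\prod w(E)\prod W(v)$ functions in the wild case, and from exactly $\prod w(E)\prod W^\circ(v)$ functions in the tame case.*

### 4.2. Proof of Proposition 4.1

Write $f_r=D_rf$, and consider the quadratic differential
$$S=\Big(\frac{f_3}{f_1}-\frac{f_2^2}{f_1^2}\Big)dz^2 .$$
In characteristic zero it is one sixth of the Schwarzian derivative. In any characteristic it is the restriction to the diagonal of
$$\frac{df(z)\,df(z')}{(f(z)-f(z'))^2}-\frac{dz\,dz'}{(z-z')^2}.$$
It is therefore invariant under fractional linear changes of $f$ and of $z$.

For a coordinate $s$ on $\mathbb P^1$ vanishing at $q_i$, put
$$S_i=(\alpha_i/\beta_i)^2\,\frac{ds^2}{s^4}.$$
This differential does not depend on the choice of $s$, and it is regular outside $q_i$.

**Lemma 4.3.** $S=S_1+\dots+S_m$.

*Proof.* In any coordinate $s$, the expansions of $f_1$, $f_3$ and $f_2^2$ contain only even powers of $s$. The same is therefore true of $S/ds^2$.

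At a point other than the $q_i$, a fractional linear change of $f$ makes it vanish to an odd order $r$. Then
$$S/ds^2=\Big(\tbinom r3+\tbinom r2\Big)s^{-2}+O(s^{-1}).$$
For odd $r$ the two binomial coefficients are congruent modulo $2$. There is no term $s^{-1}$, so $S$ is regular at this point.

At $q_i$ we may divide $f$ by $t_i$. Then (1) gives
$$f_1=\beta_is^2+O(s^4),\qquad f_2=\alpha_i+\beta_is+O(s^2),\qquad f_3=\beta_i+O(s^2).$$
Hence $f_1f_3+f_2^2=\alpha_i^2+O(s^4)$ and $f_1^2=\beta_i^2s^4+O(s^8)$, so $S-S_i$ is regular at $q_i$. Thus $S-\sum S_i$ is a regular quadratic differential on $\mathbb P^1$, and it vanishes. ∎

Put $\lambda(v)=-\log\|\omega\|_v$. By (c), $\lambda\ge0$, and $\lambda(v)>0$ exactly when $\bar f$ is a square. Far along the ray towards $a_j$, the reduction $\bar f$ is a monomial of odd degree, so $\lambda=0$ there. We claim that
$$\lambda=0\quad\text{on all of }\Gamma_f. \tag{3}$$
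Suppose not, and let $v\in\Gamma_f$ be a point where $\lambda$ takes its maximum. Put $\delta=\|\omega\|_v<1$.

*The form $\bar\omega$ at the maximum.* Since $\bar f$ is a square and all $e_j$ are odd, each class at $v$ contains an even number of the $a_j$. By (a), all orders of $\bar\omega$ are even. By (b) and maximality, $1+\operatorname{ord}_\xi\bar\omega\le0$ for each direction $\xi$ along $\Gamma_f$. So each of these directions has order at most $-2$, and there are at least two of them.

The other directions have total order $2$ if $v$ is one of the $v_i$, and $0$ otherwise. The sum of all orders is $-2$. Hence $v=v_i$ for some $i$, and there are exactly two directions along $\Gamma_f$, both of order $-2$. Choose the coordinate $z$ at $v$ so that these directions are $0$ and $\infty$, and $q_i=1$. Then
$$\bar\omega=(1+z^{-2})\,dz .$$

*Three identities.* Put $g_r=f_r/f$, and write $|\cdot|$ for the norm at $v$. Thus $|g_1|=\delta$, and $|g_2|\le1$ by (c). In characteristic two, $D_2f_1=f_3$ and $D_2f_2=0$. The Leibniz rule and the definition of $S$ give
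$$g_3=D_2g_1+g_1D_1g_1+g_1g_2, \tag{4}$$
$$D_2g_2=g_2^2+g_1D_1g_2, \tag{5}$$
$$g_2^2=g_1^2\,S/dz^2+g_1g_3. \tag{6}$$
By (4), $|g_3|\le\delta$.

*The wild case.* For each $j$, choose a coordinate $s$ representing $v_j$ and vanishing at $q_j$. The class $|s|<1$ contains no pole of $\omega$ and no other critical point. Hence $\|\omega\|_{v_j}=|\beta_j|$. Since $|\kappa_j|=1$, we have $|\alpha_j|=|\beta_j|^{2/3}$, and so $\log\|S_j\|_{v_j}=\frac23\lambda(v_j)$.

By (b), $\log\|S_j\|$ has slope $-2$ in every direction leading away from $q_j$. Therefore
$$\log\|S_j\|_v=\tfrac23\lambda(v_j)-2\operatorname{dist}(v,v_j).$$
As $\lambda$ is maximal at $v=v_i$, the term $S_i$ strictly dominates all the others in Lemma 4.3. Thus $\|S\|_v=\delta^{-2/3}$ and $\bar S=dz^2/(z+1)^4$.

The first term on the right of (6) has norm $\delta^{4/3}$, and the second has norm at most $\delta^2$. It follows that
$$|g_2|=\delta^{2/3},\qquad\bar g_2=z^{-2}.$$

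*The tame case.* Here $S=0$ by Lemma 4.3, so (6) gives $|g_2|\le\delta$. Then (4) gives $|g_3-D_2g_1|\le\delta^2$. Since $D_2(1+z^{-2})=z^{-4}$, we get $|g_3|=\delta$ and $\bar g_3=z^{-4}$. Using (6) again, we find
$$|g_2|=\delta,\qquad\bar g_2=z^{-2}+z^{-3}.$$

*The contradiction.* In both cases $0<|g_2|<1$ and $D_2\bar g_2=z^{-4}\ne0$. By (c), $|D_2g_2|=|g_2|$. But (5) gives
$$|D_2g_2|\le|g_2|\max(|g_2|,\delta)<|g_2| .$$
This proves (3).

By (3) and (b), at every point of $\Gamma_f$ the form $\bar\omega$ has a simple pole in each direction along $\Gamma_f$. Its orders add up to $-2$. Hence $\Gamma_f$ has valence four at the $v_i$ and valence two elsewhere.

If $v_i$ and $v_j$ are adjacent, the slope of $\log\|f\|$ from $v_j$ towards $v_i$ is minus the flow. So this flow is positive exactly when $|t_i|<|t_j|$, that is, when $i<j$. The proposition is proved.

### 4.3. Proof of Proposition 4.2

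Fix an ordered tree $\Gamma$. For $v=v_i$ we write $t_v$ and $\kappa_v$ for $t_i$ and $\kappa_i$.

*Coordinates.* Put $a_n=\infty$ and take the vertex adjacent to this leaf as the root. Each inner vertex $v$ has three branches below it. Number them, and let $w_1,w_2,w_3$ be their flows. If these are not all congruent modulo $4$, choose the numbering so that $w_1\not\equiv w_2\equiv w_3$. The *first leaf* of a branch is the one reached by always following the first branch.

Let $z_v$ be the affine coordinate in which the first leaves of the three branches are $0,1,\ell_v$. If $v$ has parent $v^-$, then
$$z_{v^-}=c_v+\varepsilon_vz_v,$$
where $c_v$ is $0$, $1$ or $\ell_{v^-}$ according to the branch containing $v$. Configurations $(a_j)$ spanning $\Gamma$, up to automorphisms of the line, correspond bijectively to the values of these parameters with
$$|\ell_v|=|\ell_v+1|=1,\qquad0<|\varepsilon_v|<1. \tag{7}$$

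Let $\mathcal A$ be the ring of power series in all the $\varepsilon_v$ over the ring generated over $k$ by all the $\ell_v^{\pm1}$ and $(\ell_v+1)^{-1}$. Its elements converge on the domain (7). Let $I\subset\mathcal A$ be the ideal generated by the $\varepsilon_v$.

If the leaf $j$ is below $v$, then $z_v(a_j)\in\mathcal A$ is congruent to $0$, $1$ or $\ell_v$ modulo $I$. In this case put $L_j=z_v-z_v(a_j)$. For the other leaves $j<n$, induction from the root shows that $1/z_v(a_j)\in I$. In this case put $L_j=1-z_v/z_v(a_j)$. Then
$$f=C_v\prod_{j<n}L_j^{e_j}$$
for a constant $C_v$.

The factor $L_j$ at $v^-$ equals $\varepsilon_v$ times the factor at $v$ if $j$ is below $v$. Otherwise it equals a unit of $\mathcal A$ times the factor at $v$. Hence
$$C_v/C_{v^-}\in\varepsilon_v^{w_v}\mathcal A^\times, \tag{8}$$
where $w_v=w_1+w_2+w_3$ is the flow at $v^-$ towards $v$.

*The critical point at a vertex.* Write $z=z_v$, $\ell=\ell_v$, and
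$$\Pi=\prod_{j<n}L_j=\Pi_0(z^2)+z\,\Pi_1(z^2).$$
Then $\omega=\Pi_1(z^2)\,dz/\Pi$. Each branch has an odd number of leaves. So, modulo $I$, the polynomial $\Pi_1(\zeta)$ is $\zeta+\ell$ times a product of powers of $\zeta$, $\zeta+1$ and $\zeta+\ell^2$. These three factors are units at $\zeta=\ell$.

By Hensel's lemma, $\Pi_1$ has a root $\zeta_v\in\mathcal A$ congruent to $\ell$. For all parameter values (7), the point $q=\sqrt{\zeta_v}$ is a critical point retracting to $v$. As $v$ varies, we obtain all $m$ critical points.

Each $L_j(q)^2$ is a unit of $\mathcal A$. The element $\Pi(q)=\Pi_0(\zeta_v)$ lies in $\mathcal A$ and has invertible square, so it is a unit too. Since the $e_j$ are odd,
$$f(q)\in C_v\mathcal A^\times. \tag{9}$$

The series $(f(q+s)/f(q))^2$ has coefficients in $\mathcal A$. Hence the coefficients $\alpha,\beta$ of (1) at $q$ satisfy $\alpha^2,\beta^2\in\mathcal A$. Modulo $I$, these squares are the same as for the function
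$$z^{w_1}(z+1)^{w_2}(z+\ell)^{w_3}.$$

For this function, $\omega=(z^2+\ell)\,dz/\big(z(z+1)(z+\ell)\big)$ and $q^2=\ell$. Expanding at $q$ gives
$$\beta=\frac1{\ell(1+\ell)},\qquad\frac\alpha\beta=1+q+\ell+\tbinom{w_1}2(1+\ell)+\tbinom{w_2}2\ell+\tbinom{w_3}2 .$$
If $w_1\equiv w_2\equiv w_3\pmod4$, then all four flows at $v$ are congruent, and $\alpha/\beta=1+q+q^2$. Otherwise our numbering gives $\alpha/\beta=q$. Modulo $I$ we therefore have the following.

| flows at $v$ | $(\alpha/\beta)^2$ | $\alpha^6/\beta^4$ |
|---|---|---|
| all congruent | $1+\ell+\ell^2$ | $\dfrac{(1+\ell+\ell^2)^3}{\ell^2(1+\ell)^2}$ |
| otherwise | $\ell$ | $\dfrac{\ell}{(1+\ell)^2}$ |

*The equations.* By (9), the critical value at the root determines the constant factor of $f$ uniquely. By (8) and (9), the other critical values impose equations
$$\varepsilon_v^{w_v}\,G_v(\ell,\varepsilon)=t_v/t_{v^-},\qquad G_v\in\mathcal A^\times .$$
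Choose $\rho_v\in K$ with $\rho_v^{w_v}=t_v/t_{v^-}$. Since $\Gamma$ is ordered, $|\rho_v|<1$. Put $\varepsilon_v=\rho_vx_v$. The equations become
$$x_v^{w_v}\,G_v(\ell,\rho x)=1, \tag{10}$$
and every solution in the domain (7) has $|x_v|=1$. In addition, there is one equation at each inner vertex:
$$\alpha^6/\beta^4=\kappa_v^2\quad\text{(wild case)},\qquad(\alpha/\beta)^2=0\quad\text{(tame case)}. \tag{11}$$
Squaring is injective on $K$, so (11) is equivalent to the required condition on $\alpha^3/\beta^2$.

Reduce the system modulo the maximal ideal of $\mathcal O$. Equation (11) then involves only the residue of $\ell_v$, through the functions in the table.

In the wild case, these functions are separable of degrees $6$ and $2$, and $\kappa_v$ is transcendental over $k$. So there are $W(v)$ solutions, all simple and different from $0$ and $1$. In the tame case, $1+\ell+\ell^2$ has two such roots and $\ell$ has none, so there are $W^\circ(v)$ solutions.

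Once the residues of all the $\ell_v$ are chosen, the reduction of (10) has $|w_v|$ solutions for the residue of $x_v$. They are simple because $w_v$ is odd.

The Jacobian matrix of the reduced system is triangular with nonzero diagonal entries. On the residue class of each solution, the equations are given by power series with coefficients in $\mathcal O$. By Hensel's lemma, each solution of the reduced system lifts to exactly one solution over $K$. Multiplying the numbers of choices proves Proposition 4.2, and with it Theorem 3.1.
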